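# Tight Inapproximability of Fixation Maximization in the Positional Moran Process

Claude

*Autonomous unpublished manuscript*

## Abstract

In the positional Moran process, a mutant that invades a graph has a fitness advantage $\delta$ only on a set of *active* nodes. *Fixation maximization* asks for $k$ active nodes that make a mutant takeover most likely. Brendborg et al. (2022) proved that this problem is NP-hard, and gave a $(1-1/e)$-approximation on undirected graphs as $\delta\to\infty$. They asked whether this factor can be improved, and whether finite $\delta$ allows any constant factor. We show that both answers are negative unless P = NP, with optimal bounds. For every fixed rational $\delta>0$ and every $\varepsilon>0$, it is NP-hard to tell whether the best fixation probability on an undirected $n$-node graph is at least a constant $c(\delta)>0$ or at most $n^{-1+\varepsilon}$. Thus a factor $n^{1-\varepsilon}$ is out of reach, while the empty set already achieves the factor $n$. On regular graphs we rule out the factor $n^{1/2-\varepsilon}$. As $\delta\to\infty$, beating $1-1/e$ by any constant is NP-hard.

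## 1 Introduction

Many interventions in a network aim to help a new trait spread. In influence maximization, one chooses the first adopters, and a greedy choice is within a constant factor of the best (Kempe, Kleinberg, and Tardos 2003). In the Moran process (Moran 1958; Lieberman, Hauert, and Nowak 2005), the trait can also be lost, since mutants and residents keep replacing each other. Success is then measured by the *fixation probability*, the chance that one randomly placed mutant takes over.

Brendborg et al. (2022) introduced the *positional* Moran process, where one chooses the $k$ nodes on which mutants have an advantage $\delta$. They defined the fixation maximization problem $\mathtt{FM}$ and its limits $\mathtt{FM}^\infty$ and $\mathtt{FM}^0$, for $\delta\to\infty$ and $\delta\to0$. They proved that exact optimization is NP-hard for $\mathtt{FM}^\infty$, and for $\mathtt{FM}$ with a large $\delta$ that depends on the instance, even on regular graphs. They also solved $\mathtt{FM}^0$ in polynomial time and approximated $\mathtt{FM}^\infty$ on undirected graphs within $1-1/e$.

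Later work treats neighboring problems. Petsinis, Pavlogiannis, and Karras (2023) proved NP-hardness for the positional voter model. Durocher et al. (2022) and Petsinis et al. (2024) studied the choice of the initial mutants instead. Their inapproximability results rely on mutants being at a disadvantage, and without a disadvantage those problems admit a $(1-1/e)$-approximation. To our knowledge, no hardness of approximation was known for $\mathtt{FM}$ or $\mathtt{FM}^\infty$.

**Our contributions.** All our results hold on simple, unweighted, undirected graphs.

1. *For every fixed rational $\delta>0$*, $\mathtt{FM}$ is NP-hard to approximate within $n^{1-\varepsilon}$ (Theorem 1). The exponent is optimal. Under the Exponential Time Hypothesis, even a factor $n/\operatorname{polylog}n$ is impossible (Corollary 1).
2. *On regular graphs*, for every such $\delta$, the problem is NP-hard to approximate within $n^{1/2-\varepsilon}$ (Theorem 2).
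3. *Under strong selection*, the factor $1-1/e$ is optimal (Theorem 3).

For finite $\delta$, we build graphs in which a small group of mutants tends to grow exactly when the active nodes encode a clique. The link between cliques and leading eigenvalues is familiar from the hardness of sparse PCA (Magdon-Ismail 2017). Our potential functions descend from those of Díaz et al. (2014), Giakkoupis (2016), and Goldberg, Lapinskas, and Richerby (2020). Stars attached to an expander also appear in the amplifiers of Goldberg et al. (2019), although here the expander serves to suppress growth.

The proofs of three general lemmas are in the Appendix.

## 2 Preliminaries

### 2.1 The Positional Moran Process

**The process.** Let $G=(V,E)$ be a connected simple graph on $n\ge2$ nodes, and let $S\subseteq V$ be the active set. Put $r=1+\delta$, and let $r_u=r$ for $u\in S$ and $r_u=1$ otherwise. The *mass* of $u$ is $m_u=1/\deg(u)$, and its *temperature* is $T(u)=\sum_{v\sim u}m_v$.

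We work in continuous time, which does not affect fixation probabilities. A mutant at $u$ reproduces at rate $r_u$, a resident reproduces at rate $1$, and the offspring replaces a uniformly random neighbor. For a mutant set $X$, let $\partial X$ consist of the adjacent pairs $(u,v)$ with $u\in X$ and $v\notin X$. The generator is
$$\mathcal Lf(X)=\sum_{(u,v)\in\partial X}\Big[r_um_u\big(f(X\cup\{v\})-f(X)\big)+m_v\big(f(X\setminus\{u\})-f(X)\big)\Big].$$

**Fixation maximization.** Let $\mathrm{fp}(G^S,\delta)$ be the probability of reaching $X=V$ from one uniformly random mutant, and let $\mathrm{fp}^\infty(G^S)$ be its limit as $\delta\to\infty$. The problems $\mathtt{FM}$ and $\mathtt{FM}^\infty$ ask for a set $S$ with $|S|\le k$ that maximizes these quantities. We write $\mathrm{OPT}$ for the maximum. We use two facts from Brendborg et al. (2022).

- **(F1)** Every $S$ satisfies $\mathrm{fp}(G^S,\delta)\ge1/n$. So every feasible set is an $n$-approximation.
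- **(F2)** On undirected graphs, $\mathrm{fp}^\infty(G^S)$ is the probability that the neutral process ($\delta=0$), started from one uniformly random mutant, ever has a mutant in $S$.

### 2.2 Bounding the Fixation Probability

**Lower bounds.** If mutants never obstructed each other, they would form a branching process. Our first lemma turns a lower bound on the survival probabilities of that process into a lower bound on fixation.

**Lemma 1.** *Let $S\neq\emptyset$ and $0\le\delta'<\delta$. Suppose that $p\colon V\to[0,1/2]$ satisfies*
$$T(u)\,\frac{p_u}{1-p_u}\ \le\ \big(1+\delta'\mathbf 1_S(u)\big)\,m_u\sum_{v\sim u}p_v\qquad\text{for all }u\in V.\tag{1}$$
*Put $L=(1-\delta'/\delta)\min_{u\in S}\sum_{v\sim u}p_v$. Then $\mathrm{fp}(G^S,\delta)\ge\frac1n\sum_up_u-n^4e^{-L}$.*

**Upper bounds.** Suppose that a weighted mutant mass can drift upward only slightly, and only inside a large expander. Then random fluctuations dominate, and fixation is rare.

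**Lemma 2.** *Let $\emptyset\ne W\subseteq V$ consist of nodes of degree at most $d$. Assume that every $Z\subseteq W$ with $|Z|\le|W|/2$ is joined to $W\setminus Z$ by at least $|Z|$ edges. Suppose that $y\colon V\to[1/4,Y]$ and $\xi\ge0$ satisfy*
$$\sum_{v\sim u}m_v(r_vy_v-y_u)\ \le\ \xi\,\mathbf 1_W(u)\qquad\text{for all }u\in V.\tag{2}$$
*Then $\mathrm{fp}(G^S,\delta)\le64r^2Yd^3(\xi+1/|W|)$.*

On regular graphs, suitable weights $y$ come from a spectral condition. Let $P$ be the adjacency matrix divided by the degree, let $J$ be the orthogonal projection onto constant vectors, and let $R=\operatorname{diag}(r_u)$. Norms are Euclidean for vectors and spectral for matrices.

**Lemma 3.** *Consider a $d$-regular graph on $n$ nodes and a set $S$ with $|S|\le k$. Suppose that $\|R^{1/2}(P-J)R^{1/2}\|\le1-\sigma$ with $0<\sigma<1$.*

1. *We have $\|P-J\|\le1-\sigma$, and every set $Z$ of at most $n/2$ nodes has at least $\sigma d|Z|/2$ outgoing edges.*
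2. *Put $Y_0=1+\delta\sqrt k/\sigma$. If $n\ge4\delta kY_0^2/\sigma$, then some $y\colon V\to[1/4,Y_0]$ satisfies $PRy\le y+\delta kY_0^2/n$ entrywise.*

**Expanders.** Alon (2021, Theorem 1.3) shows that, for every fixed even $D\ge4$ and every large $N$, one can construct in polynomial time a $D$-regular graph on $N$ nodes whose nontrivial eigenvalues have absolute value at most $2\sqrt{D-1}+1$. We fix $D=D(\delta)$ so large that $\|P-J\|\le1/(2r)$, and call these graphs *expanders*. They satisfy the spectral condition of Lemma 3 with $\sigma=1/2$ for every $S$.

## 3 Negative Results

In Sections 3.1–3.3, we fix a rational $\delta>0$ and reduce from the following problem. Given a $\Delta$-regular graph $H$ on $h$ nodes and an integer $2\le\kappa\le h$, decide whether $H$ has a $\kappa$-clique. This is NP-hard, by complementation from vertex cover on regular graphs (Feige 2003). We may assume that $h$ is large. Asymptotic notation refers to $h\to\infty$, and hidden constants depend only on $\delta$.

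### 3.1 Cliques and Critical Growth

Set
$$\eta=h^{-5},\qquad\gamma=\frac{\eta}{8h},\qquad\beta=\kappa-1-\frac1{4\kappa},\qquad\alpha=1-\beta\eta.$$
Both reductions replace each node $a$ of $H$ by a *cluster* $C_a$ of $B$ nodes, called *selectors*, and use the budget $k=\kappa B$. Informally, a fully active cluster reproduces into itself with weight $\alpha$ and into each adjacent cluster with weight $\eta$. A clique of active clusters then grows, because
$$\alpha+(\kappa-1)\eta\ \ge\ 1+2\gamma.\tag{3}$$

The next lemma says that every other use of the budget leads to decay. For $|S|\le k$, define
$$x_a=\frac{|S\cap C_a|}{B},\qquad\rho_a=\frac{1+\delta x_a}{r}\le1,\qquad K(S)=\Big\{a: x_a>\frac{\kappa}{\kappa+1}\Big\}.$$

**Lemma 4.** *If $K(S)$ is not a $\kappa$-clique, then some $\chi\colon V(H)\to[1/(8h^2),1]$ satisfies*
$$\alpha\rho_a\chi_a+\eta\sum_{b\sim a}\chi_b\ \le\ (1-\gamma)\chi_a\qquad\text{for all }a.\tag{4}$$

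*Proof.* Write $K=K(S)$. Since $\sum_ax_a\le\kappa$, we have $|K|\le\kappa$. Call $a\in K$ *full* if it has $\kappa-1$ neighbors in $K$. Let $\chi$ be $1$ on full nodes, $1-1/(2\kappa)$ on the rest of $K$, and $1/(8h^2)$ outside $K$. The nodes outside $K$ contribute at most $1/(8\kappa)$ to any sum of values of $\chi$.

If $a$ is full, then $|K|=\kappa$. As $K$ is not a clique, $a$ has a neighbor in $K$ that is not full. Hence
$$\sum_{b\sim a}\chi_b\le\kappa-1-\frac1{2\kappa}+\frac1{8\kappa}=\beta\chi_a-\frac1{8\kappa}.$$
If $a\in K$ is not full, then
$$\sum_{b\sim a}\chi_b\le\kappa-2+\frac1{8\kappa}\le\beta-\frac12-\frac1{8\kappa}\le\beta\chi_a-\frac1{8\kappa}.$$
In both cases the left side of (4) is at most $\chi_a-\eta/(8\kappa)\le(1-\gamma)\chi_a$.

If $a\notin K$, then $\rho_a\le1-\delta/(r(h+1))$ and $\eta\sum_{b\sim a}\chi_b\le8h^{-2}\chi_a$. So (4) holds for large $h$. ∎

### 3.2 Hardness of $\mathtt{FM}$ on Undirected Graphs

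**The construction.** Let $N\ge h^{60}$ be an integer, and put
$$B=h^{18},\qquad F=h^9,\qquad\ell=\lceil hN/F\rceil,$$
$$w_0=\frac{\alpha-\Delta\eta}{r},\qquad w_1=\frac{4\eta}{r},\qquad w_2=1-w_0-\frac{\Delta w_1}{2}.$$
Note that $w_0\to1/r$ and $w_2\to\delta/r$. Besides the selectors, $G$ has the following nodes.

- *Carriers.* Each node $a$ of $H$ has $\lceil w_0N\rceil$ carriers, adjacent to all of $C_a$. Each edge $ab$ has $\lceil w_1N\rceil$ carriers, adjacent to all of $C_a\cup C_b$.
- *Relays and leaves.* There are $F$ relays. Each is adjacent to every carrier and to $\ell$ private leaves of degree one.
- *The reservoir.* This is an expander on a node set $W$. Each selector is adjacent to $\lceil(D+1)w_2N/B\rceil$ nodes of $W$, and each relay to $\lceil(D+1)r\ell\rceil$ nodes of $W$. The size of $W$ is chosen so that these neighborhoods partition $W$. Thus all nodes of $W$ have degree $D+1$.

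The intuition is as follows. Mutant carriers multiply through the selectors and are displaced by residents that come from the reservoir. The weights balance these effects so that only a clique yields growth, and then a mutant carrier fixates with probability $1/\operatorname{poly}(h)$. A mutant leaf lives long enough to send many offspring through its relay, which raises this probability to a constant. The reservoir also prevents an active relay from sustaining its own leaves.

The graph $G$ is connected. The numbers of carriers, leaves and reservoir nodes are all $\Theta(hN)$, and so is $n$. All selectors have the same degree $d_{\rm s}=\Theta(N)$, and all relays have the same degree $d_{\rm r}=\Theta(hN)$.

Write $\approx$ for equality up to a factor $1+O(h^{-9})$. This absorbs all roundings, and $h^{-9}=o(\gamma)$. A carrier adjacent to $j\in\{1,2\}$ clusters has degree $jB+F\approx jB$. The temperatures are
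$$T(\text{carrier})\approx\frac{jB}{d_{\rm s}},\qquad T(\text{selector})\approx\Big(w_0+\frac{\Delta w_1}2+w_2\Big)\frac NB=\frac NB,\qquad T(\text{relay})=O(\ell).$$

**Lemma 5.** *If $H$ has a $\kappa$-clique, then $\mathrm{OPT}\ge c$, for a constant $c=c(\delta)>0$.*

*Proof.* Let $K$ be the clique and $S=\bigcup_{a\in K}C_a$. Put $\theta=h^{-7}=o(\gamma)$ and $\theta'=(1-\gamma/4)\theta$, and define $\delta'$ by $1+\delta'=(1-\gamma/4)r$. We apply Lemma 1 with the following values, and $p=0$ elsewhere.

| Node | Value of $p$ |
|---|---|
| selector in $S$ | $\theta B/d_{\rm s}$ |
| carrier of a node of $K$ | $\theta'$ |
| carrier of an edge with $i$ ends in $K$ | $i\theta'/4$ |
| relay | $1/d_{\rm r}$ |
| leaf | $1/2$ |

Condition (1) is trivial where $p_u=0$. We check the other nodes.

*Carriers.* For a carrier of a node of $K$, the left side of (1) is $(1+o(\gamma))\theta'B/d_{\rm s}$. Its active neighbors alone contribute $(1+o(\gamma))\theta B/d_{\rm s}$ to the right side, which is larger. For a carrier of an edge, both expressions are multiplied by $i/2$.

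*Selectors.* For $u\in S$, inequality (3) gives
$$\sum_{v\sim u}p_v\ \ge\ \theta'N\Big(w_0+\frac{w_1}4(\Delta+\kappa-1)\Big)=\frac{\theta'N}r\big(\alpha+(\kappa-1)\eta\big)\ \ge\ \frac{(1+2\gamma)\theta'N}r.\tag{5}$$
So the right side of (1) is at least $(1-\gamma/4)^2(1+2\gamma)\theta N/d_{\rm s}\ge(1+\gamma)\theta N/d_{\rm s}$. The left side is $(1+o(\gamma))\theta N/d_{\rm s}$.

*Relays.* The left side is $O(\ell/d_{\rm r})=O(h^{-9})$. The right side is at least $w_0N\theta'/d_{\rm r}=\Omega(h^{-8})$.

*Leaves.* Both sides equal $1/d_{\rm r}$.

Since $1-\delta'/\delta\ge\gamma/4$, inequality (5) gives $L=\Omega(h^{-13}N)$, so $n^4e^{-L}=o(1)$. The leaves form a constant fraction of $V$, and Lemma 1 completes the proof. ∎

The converse has to cover every active set, including those that contain carriers, relays, leaves or reservoir nodes.

**Lemma 6.** *If $|S|\le k$ and $K(S)$ is not a $\kappa$-clique, then $\mathrm{fp}(G^S,\delta)\le h^{60}/n$.*

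*Proof.* Take $\chi$ from Lemma 4 and put $Y_1=h^{19}$. Note that $k\le h^{19}$. Apply Lemma 3 to the expander on $W$, with active set $S\cap W$ and $\sigma=1/2$. Here $Y_0=O(h^{10})$ and $kY_0^2=O(h^{38})$, so $W$ is large enough. This defines $y\colon W\to[1/4,Y_0]$.

Extend $y$ by the value $Y_1\chi_a$ on $C_a$, the value $Y_1$ on relays, and the value $rY_1$ on leaves. On a carrier $u$, let
$$y_u=\frac1{T(u)}\sum_{v\sim u}m_vr_vy_v.$$
All values lie in $[1/4,rY_1]$. Condition (2) holds at carriers and leaves by definition. We check the other nodes.

*Selectors.* In the average that defines $y$ at a carrier, the relays have total weight $O(h^{-9})$. The mean of $r_vy_v$ over $C_a$ is $rY_1\rho_a\chi_a$. So the values of $y$ at a carrier of $a$ and at a carrier of $ab$ are at most, respectively,
$$rY_1\big(\rho_a\chi_a+O(h^{-9})\big)\qquad\text{and}\qquad rY_1\Big(\frac{\rho_a\chi_a+\chi_b}2+O(h^{-9})\Big).$$
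Fix $u\in C_a$ and consider $\sum_{v\sim u}m_vr_vy_v$. The factors $r_v$ of the at most $k$ active carriers add $O(kY_1/B)$ to this sum, and the reservoir contributes $O(Y_0N/B)$. Both terms are $O(h^{-9}Y_1N/B)$. Therefore
$$\begin{aligned}\sum_{v\sim u}m_vr_vy_v&\le\frac{Y_1N}B\Big(rw_0\rho_a\chi_a+\frac{rw_1}4\sum_{b\sim a}(\rho_a\chi_a+\chi_b)+O(h^{-9})\Big)\\&=\frac{Y_1N}B\Big(\alpha\rho_a\chi_a+\eta\sum_{b\sim a}\chi_b+O(h^{-9})\Big)\\&\le\frac{Y_1N}B\Big((1-\gamma)\chi_a+O(h^{-9})\Big).\end{aligned}$$
Since $\gamma\chi_a\ge h^{-8}/64$, this is less than $T(u)y_u\approx Y_1N\chi_a/B$.

*Relays.* In (2), the leaves contribute at most $\delta\ell Y_1+k\delta rY_1$. The carriers contribute at most $O(Y_1hN/B)$. The reservoir neighbors have total mass at least $r\ell$, so they contribute at most $-r\ell(Y_1-rY_0)$. The total is at most $\ell Y_1(\delta-r+o(1))<0$.

*The reservoir.* For $u\in W$, the neighbors in $W$ contribute $\frac D{D+1}(PRy-y)_u\le\delta kY_0^2/|W|$, where $P$ is the matrix of the expander. The remaining neighbor contributes at most $O(Y_1/N)$.

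Thus (2) holds with $\xi=O(h^{38}/N)$. The set $W$ has the required expansion by Lemma 3(1). Lemma 2 with $d=D+1$ and $Y=rY_1$ gives $\mathrm{fp}(G^S,\delta)=O(h^{57}/N)=O(h^{58}/n)$. ∎

The bound $h^{60}$ does not depend on $N$, so we can make it negligible by enlarging the graph.

**Theorem 1.** *For every rational $\delta>0$ there is $c>0$ such that, for every $\varepsilon\in(0,1)$, it is NP-hard to distinguish undirected instances of $\mathtt{FM}$ with $\mathrm{OPT}\ge c$ from those with $\mathrm{OPT}\le n^{-1+\varepsilon}$, even when $k\le n^\varepsilon$. Unless P = NP, no polynomial-time algorithm approximates $\mathtt{FM}$ within a factor $n^{1-\varepsilon}$. The same holds for maximizing the gain $\mathrm{fp}(G^S,\delta)-1/n$.*

*Proof.* Take $N=h^{\lceil120/\varepsilon\rceil}$. Then $G$ can be built in polynomial time, and $k\le h^{60}\le n^{\varepsilon/2}$. Lemmas 5 and 6 give the first claim.

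Suppose that $H$ has a $\kappa$-clique. An $n^{1-\varepsilon}$-approximate set $S$, for either objective, has $\mathrm{fp}(G^S,\delta)\ge(c/2)n^{-1+\varepsilon}>h^{60}/n$. By Lemma 6, $K(S)$ is a $\kappa$-clique, which we can check directly. ∎

By (F1), the exponent in Theorem 1 is optimal. A stronger assumption narrows the remaining factor $n^\varepsilon$ to a polylogarithm.

**Corollary 1.** *Under the Exponential Time Hypothesis (Impagliazzo and Paturi 2001), there is a constant $C$ such that, for every rational $\delta>0$, no polynomial-time algorithm approximates $\mathtt{FM}$ on undirected graphs within a factor $n/(\log_2n)^C$.*

*Proof.* As 3-SAT reduces to our clique problem in polynomial time, the hypothesis rules out time $2^{O(h^\tau)}$ for that problem, for some $\tau>0$. Take $N=2^{\lceil h^\tau\rceil}$ and $C=61/\tau$. If $H$ has a $\kappa$-clique, the algorithm returns a set $S$ with $\mathrm{fp}(G^S,\delta)\ge ch^{61}/n$. So $K(S)$ is a $\kappa$-clique, found in time $2^{O(h^\tau)}$. ∎

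### 3.3 Hardness of $\mathtt{FM}$ on Regular Graphs

Without leaves and relays, a clique of active clusters still acts as a lasting source of mutants. A random initial mutant reaches it often enough to give a polynomial gap.

**The construction.** Let $d=Dh^{20}$ and $N=h^t$ for a fixed integer $t\ge60$. Take an expander on $N$ nodes. Replace each node by $h^{20}$ copies and each edge by a complete bipartite graph. The result is a $d$-regular reservoir $W$ with the same nonzero normalized eigenvalues, so $\|P_W-J_W\|\le1/(2r)$.

Let $B$ be the largest even integer not exceeding $\alpha d/r$, and let $s=\lfloor\eta d/r\rfloor$. Make each cluster a complete graph on $B$ nodes. For each edge $ab$ of $H$, join $C_a$ and $C_b$ by an $s$-regular bipartite graph. Every selector now lacks $d'=d-(B-1)-\Delta s\in[1,d]$ edges.

Delete from the reservoir a matching of $hBd'/2$ edges, which can be found greedily. Join each freed endpoint to one selector, so that each selector receives $d'$ new edges. The resulting graph $G$ is simple and $d$-regular, with $n\ge h^{80}$ and $k=\kappa B=O(h^{21})$.

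**Lemma 7.** *The graph $G$ satisfies $\|P-J\|\le1-\gamma/2$, and in particular it is connected. If $|S|\le k$ and $K(S)$ is not a $\kappa$-clique, then $\mathrm{fp}(G^S,\delta)\le h^{140}/n$.*

*Proof.* Let $P_C$ be the submatrix of $P$ on the selectors, and write
$$P-J=\big(P_C\oplus(P_W-J_W)\big)+Q.$$
The matrix $Q$ accounts for the deleted matching, the added disjoint stars, and the difference $(0\oplus J_W)-J$. Hence $\|Q\|\le1/d+1/\sqrt d+\sqrt{hB/n}=o(\gamma)$.

Extend $\chi$ from Lemma 4 to be constant on each cluster. For $u\in C_a$,
$$(P_CR\chi)_u\le\frac Bd(1+\delta x_a)\chi_a+\frac{sr}d\sum_{b\sim a}\chi_b\le\alpha\rho_a\chi_a+\eta\sum_{b\sim a}\chi_b\le(1-\gamma)\chi_a.$$
So the nonnegative matrix $P_CR$ has spectral radius at most $1-\gamma$. It is similar to the symmetric matrix $R^{1/2}P_CR^{1/2}$, whose norm is therefore at most $1-\gamma$. The corresponding reservoir block has norm at most $1/2$. It follows that
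$$\|R^{1/2}(P-J)R^{1/2}\|\le1-\gamma/2.$$
The case $S=\emptyset$ gives the first claim.

Apply Lemma 3 to $G$ with $\sigma=\gamma/2$. Here $Y_0=O(h^{17})$ and $kY_0^2=O(h^{55})$, so $n$ is large enough, and $\sigma d/2\ge1$. The resulting $y$ satisfies (2) on all of $V$ with $\xi=O(h^{55}/n)$. Lemma 2, with $V$ as its expanding set, gives $\mathrm{fp}(G^S,\delta)=O(h^{132}/n)$. ∎

**Lemma 8.** *If $H$ has a $\kappa$-clique, then $\mathrm{OPT}\ge n^{-1/2}$.*

*Proof.* Take $S$, $\theta$ and $\delta'$ as in Lemma 5. Let $p\colon V\to[0,\theta]$ satisfy $p_u=\theta$ on $S$ and $p_u=(Pp)_u/(1+(Pp)_u)$ elsewhere. Such a $p$ exists, because iterating these equations from $\theta\mathbf 1_S$ gives an increasing sequence bounded by $\theta$.

All temperatures are $1$, so (1) holds with equality outside $S$. For $u\in S$, inequality (3) gives
$$(1+\delta')(Pp)_u\ge(1-\gamma/4)\,r\theta\,\frac{B-1+(\kappa-1)s}d\ge(1+\gamma)\theta\ge\frac\theta{1-\theta}.$$
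Also $L=\Omega(\gamma\theta B)=\Omega(h^7)$. Since $n$ is polynomial in $h$, we have $n^4e^{-L}\le1/n$ for large $h$.

It remains to bound the mean $\bar p$ of $p$. Outside $S$ we have $(Pp-p)_u=p_u^2/(1-p_u)\in[0,2p_u^2]$. The entries of $p-Pp$ sum to zero. With the spectral gap from Lemma 7, this gives
$$\frac\gamma2\big(\|p\|^2-n\bar p^{\,2}\big)\le\langle p,p-Pp\rangle\le\theta\sum_{u\in S}(p-Pp)_u\le2\theta\|p\|^2.$$
As $\theta\le\gamma/8$, we get $n\bar p^{\,2}\ge\|p\|^2/2\ge\theta^2B/2\ge4$. Lemma 1 yields $\mathrm{fp}(G^S,\delta)\ge2n^{-1/2}-1/n\ge n^{-1/2}$. ∎

Choosing $t=\lceil280/\varepsilon\rceil$ gives $h^{140}\le n^{\varepsilon/2}$. The argument for Theorem 1, now with Lemmas 7 and 8, proves the following.

**Theorem 2.** *For every rational $\delta>0$ and every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish regular instances of $\mathtt{FM}$ with $\mathrm{OPT}\ge n^{-1/2}$ from those with $\mathrm{OPT}\le n^{-1+\varepsilon}$. Unless P = NP, no polynomial-time algorithm approximates $\mathtt{FM}$ on regular graphs within a factor $n^{1/2-\varepsilon}$.*

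### 3.4 Hardness of $\mathtt{FM}^\infty$

We reduce from maximum coverage, which asks for $k$ sets of a given family that cover as many elements as possible. Unless P = NP, it has no polynomial-time $(1-1/e+\varepsilon)$-approximation for any $\varepsilon>0$ (Feige 1998).

Covering reductions are standard in influence maximization (Kempe, Kleinberg, and Tardos 2003). The difficulty here is that edges are undirected, so the mutants of an uncovered element may travel on to an active node. We make them die out first.

**The construction.** Consider $\nu\ge k\ge1$ nonempty sets whose union has $\mu$ elements. Put $h=\max(\mu,\nu)$, $q=h^4$ and $M=h^{17}$. Create one *set node* for each set, and join the set nodes in a clique. For each element, create $M$ stars with $q$ leaves each, and join every such leaf to the nodes of all sets that contain the element. Thus $n=\mu M(q+1)+\nu$. Let $\operatorname{cov}(S)$ be the number of elements covered by the set nodes in $S$.

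**Lemma 9.** *Every $S$ with $|S|\le k$ satisfies $\big|\mathrm{fp}^\infty(G^S)-\operatorname{cov}(S)/\mu\big|=O(h^{-3})$.*

*Proof.* We use (F2) throughout. A leaf has degree at most $h+1$ and temperature at most $1/q+h/(Mq)\le2/q$. So a mutant on a leaf of a covered element reproduces onto an active neighbor, before being replaced, with probability at least $1-2(h+1)/q$. This proves the lower bound.

For the upper bound, run the neutral process with a distinct label on each node, inherited by offspring. Then $n\,\mathrm{fp}^\infty(G^S)$ is the expected number of labels that ever visit $S$. Put $t=2q^3$. The set nodes reproduce $\nu t$ times in expectation during $[0,t]$.

Call a star *quiet* if its element is uncovered, it has no active node, and it receives no offspring from a set node during $[0,t]$. The expected number of labels that start outside quiet stars is at most
$$\operatorname{cov}(S)M(q+1)+(k+\nu t)(q+1)+\nu.$$

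Now consider labels that start in quiet stars. In expectation, at most $\nu t$ of them are passed on by a set node during $[0,t]$. Every other such label stays, during $[0,t]$, within its star and the adjacent set nodes, all of which are inactive. To visit $S$ later, it must be present at time $t$ either on one of the $\nu$ set nodes or in its own star.

A quiet star evolves only through its internal reproductions. Consider any star under these reproductions alone, and trace the ancestors of its center and of one leaf backward in time. An ancestor at a leaf moves to the center at rate $1/q$. An ancestor at the center moves to each leaf at rate $m$, the mass of a leaf of this star.

If one ancestor is at the center, the next move merges the two with probability $(m+1/q)/(qm+1/q)\ge1/q$. If both are at leaves, the next move brings one to the center. Moves occur at rate at least $1/q$, so the expected merging time is at most $2q^2$. By Markov's inequality, the star holds at most $1+q\cdot2q^2/t=2$ labels at time $t$ in expectation.

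Altogether, $n\,\mathrm{fp}^\infty(G^S)\le\operatorname{cov}(S)M(q+1)+2\mu M+O(htq)$. Dividing by $n$ gives $\mathrm{fp}^\infty(G^S)\le\operatorname{cov}(S)/\mu+O(h^{-4})$. ∎

The best coverage is at least a fraction $1/h$ of the elements. So the error in Lemma 9 changes approximation ratios by only $O(h^{-2})$, and Feige's theorem gives the following.

**Theorem 3.** *Unless P = NP, for every $\varepsilon>0$, no polynomial-time algorithm for $\mathtt{FM}^\infty$ on undirected graphs always returns a feasible set $S$ with $\mathrm{fp}^\infty(G^S)\ge(1-1/e+\varepsilon)\,\mathrm{OPT}$.*

This matches the guarantee of the greedy algorithm of Brendborg et al. (2022).

## 4 Conclusion

The approximability of fixation maximization on undirected graphs is now determined in all three regimes. It is solvable exactly as $\delta\to0$, its threshold is $n^{1-o(1)}$ for every fixed rational $\delta>0$, and its threshold is $1-1/e$ as $\delta\to\infty$.

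We have not proved a matching algorithm for Theorem 2. Is $1/2$ the right exponent on regular graphs? How does the threshold change when $\delta$ grows or shrinks polynomially with $n$?

## A Appendix

**Proof of Lemma 1.** We first bound the number of jumps, following Díaz et al. (2014). The function $\phi(X)=\sum_{u\in X}m_u$ lies in $[0,n]$ and satisfies
$$\mathcal L\phi(X)=\sum_{(u,v)\in\partial X}(r_u-1)m_um_v\ge0.$$
Each jump changes $\phi$ by at least $1/n$ in absolute value, so it raises $\phi^2$ by at least $n^{-2}$ in expectation. Hence the expected number of jumps is at most $n^4$.

Let $g(X)=\prod_{u\in X}(1-p_u)$ and $q_u=p_u/(1-p_u)\ge p_u$. Then
$$\frac{\mathcal Lg(X)}{g(X)}=\sum_{(u,v)\in\partial X}(m_vq_u-r_um_up_v).$$
For each edge $uv$ inside $X$, we have $(m_vq_u-m_up_v)+(m_uq_v-m_vp_u)\ge0$. Adding these terms gives
$$\frac{\mathcal Lg(X)}{g(X)}\le\sum_{u\in X}\Big(T(u)q_u-m_u\sum_{v\sim u}p_v-\delta\mathbf 1_S(u)\,m_u\sum_{v\sim u,\ v\notin X}p_v\Big).$$

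Suppose that $\sum_{v\in X}p_v\le L$. Then every $u\in S$ satisfies $\delta\sum_{v\sim u,\,v\notin X}p_v\ge\delta'\sum_{v\sim u}p_v$, so $\mathcal Lg(X)\le0$ by (1). Otherwise $g(X)\le e^{-L}$. A jump at most doubles $g$, so in this case it raises $g$ by at most $e^{-L}$.

Starting from $\{u\}$, the expected value of $g$ at absorption is therefore at most $1-p_u+n^4e^{-L}$. Since $g\ge0$ and $g(\emptyset)=1$, this bounds the extinction probability. Averaging over $u$ proves the lemma. ∎

**Proof of Lemma 2.** Let $\psi_u=r_uy_u$ and $\Psi(X)=\sum_{u\in X}m_u\psi_u$. Then
$$\mathcal L\Psi(X)=\sum_{(u,v)\in\partial X}m_um_v(r_u\psi_v-\psi_u).$$
The analogous terms for the two orientations of an edge inside $X$ have a nonnegative sum. Adding them and using (2), we obtain
$$\mathcal L\Psi(X)\le\sum_{u\in X}m_ur_u\sum_{v\sim u}m_v(\psi_v-y_u)\le r\xi\,|X\cap W|.$$

Put $\vartheta=32rd^3(\xi+1/|W|)$ and $f=1-e^{-\vartheta\Psi}$. For $z\ge0$ we have $1-e^{-z}\le z$ and $e^z-1\ge z+z^2/2$. Hence
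$$\mathcal Lf(X)\le\vartheta e^{-\vartheta\Psi(X)}\Big(\mathcal L\Psi(X)-\frac\vartheta2\sum_{(u,v)\in\partial X}m_v(m_u\psi_u)^2\Big).$$

If $|X\cap W|\le|W|/2$, the edges inside $W$ contribute at least $|X\cap W|/(16d^3)$ to the last sum, so $\mathcal Lf(X)\le0$. If $|X\cap W|>|W|/2$, then $\Psi(X)\ge|W|/(8d)$, so $\vartheta\Psi(X)\ge1$ and $f(X)\ge1/2$.

Fixation requires reaching a state of the second kind. By optional stopping, its probability from $\{u\}$ is at most $2f(\{u\})\le2\vartheta rY$. ∎

**Proof of Lemma 3.** Since $\|R^{-1/2}\|\le1$, we have $\|P-J\|\le1-\sigma$. The number of edges leaving $Z$ is
$$d\,\langle\mathbf 1_Z,(I-P)\mathbf 1_Z\rangle\ge\sigma d|Z|(1-|Z|/n),$$
which proves the first part.

In particular, the graph is connected. By the Perron–Frobenius theorem, $PRy=\lambda y$ for a positive vector $y$. Normalize $y$ to have mean $1$, and write $y=\mathbf 1+z$. Taking means gives
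$$\lambda=1+\frac\delta n\sum_{u\in S}y_u\ge1.$$
Subtracting the means gives $\lambda z=(P-J)(\delta\mathbf 1_S+Rz)$. Multiplying by $R^{1/2}$ and taking norms, we get
$$\|R^{1/2}z\|\le\delta\sqrt k+(1-\sigma)\|R^{1/2}z\|.$$
So $\|z\|\le\delta\sqrt k/\sigma$ and $y\le Y_0$. It follows that $\lambda-1\le\delta kY_0/n$, and thus $PRy-y=(\lambda-1)y\le\delta kY_0^2/n$.

Finally, let $j=\lceil\ln(2Y_0)/\sigma\rceil\le2Y_0/\sigma$. Entrywise,
$$\lambda^jy=(PR)^jy\ge P^jy\ge1-(1-\sigma)^jY_0\ge\tfrac12.$$
The assumption on $n$ gives $\lambda^j\le\exp\big(2\delta kY_0^2/(\sigma n)\big)\le e^{1/2}<2$. Hence $y\ge1/4$. ∎
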